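\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\Bx}{\mathrm R}
\newcommand{\eps}{\varepsilon}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title{The second selection lemma for boxes in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d\ge3$, and consider $m$ axis-parallel boxes, each spanned by a different pair from a set of $n$ points in $\R^d$. In 1990, Chazelle, Edelsbrunner, Guibas, Hershberger, Seidel and Sharir proved that some point of space lies in $\Omega(m^2/(n^2\log^{2d-2}(n^2/m)))$ of the boxes.

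We determine the correct power of the logarithm in this theorem: it is $\lfloor 3d/2\rfloor-1$. That is, we improve the exponent $2d-2$ to $\lfloor 3d/2\rfloor-1$, and we construct examples showing that no smaller exponent is possible. The examples are built from list-decodable Reed--Solomon codes.

As a consequence, we determine how sparse a box-Delaunay graph can be made by adding $k$ new points, up to a factor of $(\log k)^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{selection lemma} says that if many geometric objects are spanned by few points, then many of the objects must overlap. The best-known example concerns simplices. It was proved in the plane by Aronov, Chazelle, Edelsbrunner, Guibas, Sharir and Wenger~\cite{ACEGSW} and in general by Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{ABFK}, and its sharp form was recently obtained by Cao, Qi and Wang~\cite{CQW}. This paper is about the corresponding problem for axis-parallel boxes.

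\begin{definition*}
A set $P\subseteq\R^d$ is in \emph{general position} if no two of its points share a coordinate. For $u,v\in P$, let $\Bx[u,v]$ be the open axis-parallel box with opposite corners $u$ and $v$. The \emph{depth} of a graph $G$ on the vertex set $P$ is the maximum, over $z\in\R^d$, of the number of edges $uv$ of $G$ with $z\in\Bx[u,v]$. Let $f_d(n,m)$ be the minimum depth of a graph with $m$ edges on $n$ points in general position in $\R^d$.
\end{definition*}

Looking next to a vertex of maximum degree shows that $f_d(n,m)=\Omega(m/n)$. For denser graphs much more is true, as was discovered by Chazelle, Edelsbrunner, Guibas, Hershberger, Seidel and Sharir~\cite{CEGHSS}.

\begin{theorem*}
Fix $d\ge1$, and let $m$ be at least a suitable multiple of $n$. Then
\[
f_d(n,m)=\Omega\left(\frac{m^2}{n^2\log^{2d-2}(n^2/m)}\right).
\]
\end{theorem*}

They deduced selection lemmas for spheres from this theorem, and used these to reduce the size of Gabriel graphs and three-dimensional Delaunay triangulations by adding new points. For spheres, the bounds were later improved by Smorodinsky and Sharir~\cite{SS}. For boxes, on the other hand, Smorodinsky and Sharir showed that some logarithmic factor is necessary: they gave planar examples of depth $O(m^2/(n^2\log(n^2/m)))$. We also mention the planar bound $\Omega(m^3/n^4)$ of Ashok, Rajgopal and Govindarajan~\cite{ARG}, which is useful when $m$ is nearly quadratic.

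Planar examples can be embedded in any higher dimension, so the correct exponent of the logarithm lies between $1$ and $2d-2$. To our knowledge, neither bound has been improved in the literature for any $d\ge3$. A natural guess comes from taking $n$ uniformly random points in $[0,1]^d$, and joining two points if their box has volume at most $A$. Heuristically, this gives about $n^2A\log^{d-1}(1/A)$ edges and depth about $n^2A^2\log^{d-1}(1/A)$, which suggests the exponent $d-1$.

Our main result determines the exponent for all $d\ge3$. It lies strictly between $d-1$ and $2d-2$.

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and $\eps\in(0,1)$, and let $\gamma=\lfloor 3d/2\rfloor-1$. For all $n\le m\le\binom n2$,
\[
c_d\left(\frac mn+\frac{m^2}{n^2\log^{\gamma}(n^2/m)}\right)\le f_d(n,m)\le C_{d,\eps}\left(\frac mn+\frac{m^2}{n^2\log^{\gamma-\eps}(n^2/m)}\right),
\]
where $c_d>0$ depends only on $d$, and $C_{d,\eps}$ depends only on $d$ and $\eps$.
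\end{theorem}

For example, the exponents in dimensions $3,4,5,6$ are $3,5,6,8$. Both inequalities are new, and most of the work goes into the upper bound.

Our second result concerns the effect of adding points, which was the motivation in~\cite{CEGHSS}. The \emph{box-Delaunay graph} of $P$ joins $u,v\in P$ whenever $\Bx[u,v]$ contains no point of $P$. For $d\ge 2$ it can have quadratically many edges, but a new point destroys every edge whose box contains it. We determine how many edges survive in the worst case.

\begin{theorem}\label{thm:slim}
Fix $d\ge3$ and $\eps\in(0,1)$, and let $\gamma=\lfloor 3d/2\rfloor-1$. There are $c,C>0$ such that the following hold whenever $2\le k\le cn$.
\begin{enumerate}[(a)]
\item For every set $P\subseteq\R^d$ of $n$ points in general position, there is a set $Z$ of at most $k$ points that meets $\Bx[u,v]$ for all but at most $Cn^2(\log k)^{\gamma}/k$ pairs $u,v\in P$.
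\item There is a set $P\subseteq\R^d$ of $n$ points in general position such that, for every set $Z$ of at most $k$ points, at least $cn^2(\log k)^{\gamma-\eps}/k$ pairs $u,v\in P$ satisfy $\Bx[u,v]\cap(P\cup Z)=\emptyset$.
\end{enumerate}
\end{theorem}

\subsection{Further directions}
It would be interesting to know the exact order of $f_d(n,m)$. The loss of $\eps$ in Theorem~\ref{thm:main} comes from iterating a construction of bounded size, and one might hope to replace it by a power of $\log\log(n^2/m)$.

We make no claim about $d=2$, where the arguments in this paper do not improve on the exponents in~\cite{CEGHSS,SS}. We have also made no attempt to optimise the dependence of the constants on $d$.

\subsection*{Notation}
Logarithms are to base $2$. The dimension $d\ge3$ is fixed, and constants implicit in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ may depend on $d$, and on $\eps$ where it appears. We write $[k]=\{1,\dots,k\}$ and
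\[
h=\lceil d/2\rceil-1\ge1,\qquad\text{so that}\qquad \gamma=(d-1)+\lfloor d/2\rfloor=h+2\lfloor d/2\rfloor .
\]
We fix a partition $[d]=C^+\cup C^-$ with $|C^+|=\lceil d/2\rceil$ and $|C^-|=\lfloor d/2\rfloor$. For $u,v\in\R^d$, we write $u\le v$ (respectively, $u\prec v$) if $u_c\le v_c$ (respectively, $u_c<v_c$) for all $c\in[d]$. The coordinatewise maximum is denoted by $u\vee v$, the sum of the coordinates by $|u|$, and the standard basis vectors by $e_1,\dots,e_d$.

\section{Proof outline}\label{sec:outline}

This section is an informal guide to the proof of Theorem~\ref{thm:main}. Write $L=\log(n^2/m)$.

\subsection{Lower bounds on the depth}
Expand the coordinates of the points in binary. The \emph{type} of an edge records, for each coordinate, the first position at which its two ends differ. The edges of a given type are grouped into dyadic cells, and the centre of a cell lies in the boxes of all its edges. In the critical case, each point takes part in about $L^{d-1}$ types. Testing only the centres of cells gives the exponent $2d-2$, essentially as in~\cite{CEGHSS}.

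To do better, note that of any two points, one is below the other in at least $\lceil d/2\rceil$ coordinates. This allows us to test points that agree with a cell centre in only $\lfloor d/2\rfloor$ coordinates, and agree with a point of $P$ in the rest. Such a test point is shared by about $L^{h}$ cells, which saves a factor of $L^h$. The details are in Section~\ref{sec:lower}.

\subsection{Upper bounds on the depth}
It is enough to construct graphs on few vertices whose depth is comparable to their average degree. Say that a graph on $P$ is \emph{clean} if every edge joins two points $u\prec v$, and the closure of $\Bx[u,v]$ contains no point of $P$ other than $u$ and $v$. Its \emph{closed depth} is defined like its depth, but using closed boxes.

\begin{lemma}\label{lem:sparse}
Fix $\eps\in(0,1)$. For every real $\Delta\ge1$, there is a clean graph on $n_0$ points in general position in $\R^d$, which has at least $\Delta n_0$ edges, has closed depth $O(\Delta)$, and satisfies $\log n_0=O(\Delta^{1/(\gamma-\eps)})$.
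\end{lemma}

In Section~\ref{sec:finish} we prove this lemma, and deduce the upper bound in Theorem~\ref{thm:main} by blowing up the vertices.

\subsubsection{Points with linear digits}
Our points will be indexed by a vector space over $\F_p$, and their base-$p$ digits will be affine functions of the index. This is the framework of \emph{digital nets} in discrepancy theory~\cite{Faure,Nied}. There will be about $L^{d-1}$ types, and each nonempty cell of each type will contain a line of $p$ points spanning about $p^2$ edges.

Now consider any $z\in\R^d$, and the cell of a given type that contains it. If this cell is empty, it contributes nothing to the depth at $z$. It also contributes at most $p$ if the next digits of $z$ agree with those of a single point of $P$ in the cell, in one coordinate from $C^+$ and one from $C^-$. In the remaining case we say that $z$ \emph{splits} the type. Our aim is that every $z$ splits only about $L^h$ types. This reduction is carried out in Section~\ref{sec:geometry}.

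\subsubsection{Emptying the cells}
In an ordinary net, all cells are nonempty and a typical $z$ splits almost every type. So we start with a net given by a Reed--Solomon code, and add auxiliary codewords. Each auxiliary codeword is used to mask certain digits of the main codeword, and the masked digits are released one level early.

This has the following effect. Suppose the cell of $z$ of type $t$ is nonempty, but the main codeword cannot be chosen to follow $z$ any further. Then, for each auxiliary codeword, one bit of $t$ determines whether or not it can be chosen to follow $z$ for one more level. A list-decoding theorem of Brakensiek, Gopi and Makam shows that this happens for very few $t$. The coding theory is in Section~\ref{sec:prelims}.

\subsubsection{Keeping the field small}
The list-decoding theorem requires a field that is large in terms of the length of the code, whereas we need $p$ to be polynomial in $L$. We therefore use a code of bounded length, whose polynomials take their coefficients in a previously constructed space, and we iterate. The details are in Section~\ref{sec:construction}.

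\section{Coding-theoretic preliminaries}\label{sec:prelims}

We will use the following theorem of Brakensiek, Gopi and Makam~\cite[Theorem~1.6 in the arXiv version]{BGM}, which resolved a conjecture of Shangguan and Tamo~\cite{ST}.

\begin{theorem}\label{thm:BGM}
For all positive integers $k<n$ and $\ell$, there is $C(n,k,\ell)$ such that the following holds. Let $a_1,\dots,a_n$ be uniformly random distinct elements of a finite field $\F$. Then, with probability at least $1-C(n,k,\ell)/|\F|$, for every $y\in\F^n$ and all distinct polynomials $f_0,\dots,f_\ell$ over $\F$ of degree less than $k$,
\[
\sum_{j=0}^{\ell}\big|\{i\in[n]:f_j(a_i)\ne y_i\}\big|>\ell(n-k).
\]
\end{theorem}

Let $N\ge2$ be an integer, let $p$ be a prime and write $\F=\F_p$. Consider distinct \emph{nodes} $\alpha_{c,i},\beta_{c,i}\in\F$, for $c\in[d]$ and $0\le i\le N$. For a finite-dimensional $\F$-vector space $U$, let $W(U)$ be the space of polynomials of degree at most $2N$ with coefficients in $U$. For $w\in W(U)$, write
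\[
w[c,i]=\big(w(\alpha_{c,i}),w(\beta_{c,i})\big)\in U^2 .
\]
Let $\Sigma=\{t\in\Z_{\ge0}^d:|t|=N\}$, and for $t\in\Sigma$ define
\[
b_t(T)=\prod_{c=1}^d\prod_{0\le i<t_c}(T-\alpha_{c,i})(T-\beta_{c,i})\in W(\F).
\]
This polynomial has degree exactly $2N$. Hence $w\in W(U)$ satisfies $w[c,i]=0$ for all $c$ and all $i<t_c$ if and only if $w=b_tu$ for some $u\in U$. Also, both entries of $b_t[c,t_c]$ are nonzero.

\begin{definition}
An \emph{array} is a family $\eta=(\eta_{c,i})$ of elements of $U^2$, indexed by $c\in[d]$ and $0\le i\le N$. The \emph{agreement} of $w\in W(U)$ with $\eta$ is the vector $s(w,\eta)\in\{0,\dots,N+1\}^d$ whose $c$-th entry is the largest $j$ such that $w[c,i]=\eta_{c,i}$ for all $i<j$. We say that $\eta$ \emph{reaches} $s\in\Z^d_{\ge0}$ if $s(w,\eta)\ge s$ for some $w\in W(U)$. Finally, write $r(s)=|s|-N$, and let $\mc L(\eta)$ be the set of $w\in W(U)$ with $r(s(w,\eta))\ge1$.
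\end{definition}

\begin{lemma}\label{lem:nodes}
If $p$ is sufficiently large in terms of $d$ and $N$, then the nodes can be chosen with the following properties.
\begin{enumerate}[(i)]
\item If $t,t'\in\Sigma$ are distinct and $t_c=t'_c=i$, then $b_t[c,i]$ and $b_{t'}[c,i]$ are linearly independent in $\F^2$.
\item For every $U$, every array $\eta$, all distinct $w_1,\dots,w_\ell\in W(U)$ and all $s^1,\dots,s^\ell\in\Z_{\ge0}^d$ with $s^a\le s(w_a,\eta)$ and $r(s^a)\ge1$, we have
\[
\sum_{a=1}^\ell r(s^a)\le2r(s^1\vee\dots\vee s^\ell).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct nodes uniformly at random. The determinant in (i) is a polynomial of degree at most $4N$ in the nodes. It is not identically zero: some root of $b_t$ is not a root of $b_{t'}$, and substituting this root for $\alpha_{c,i}$ kills exactly one of the two terms. So (i) holds with probability tending to $1$ as $p\to\infty$. With probability tending to $1$, the conclusion of Theorem~\ref{thm:BGM} also holds with $k=2N+1$, for every set of more than $k$ nodes and every list of at most $(N+2)^d$ polynomials. Fix nodes with both properties.

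In (ii) we may assume $\ell\ge2$. The vectors $s^a$ are distinct, since two distinct polynomials in $W(U)$ cannot agree at $2N+2$ nodes. So $\ell\le(N+2)^d$. If $p>(N+2)^{2d}$, then a random linear functional $U\to\F$ keeps $w_1,\dots,w_\ell$ distinct with positive probability. Applying such a functional to $\eta$ and the $w_a$, we may assume that $U=\F$.

Let $s=s^1\vee\dots\vee s^\ell$, and restrict to the $2|s|$ nodes $\alpha_{c,i},\beta_{c,i}$ with $i<s_c$. The polynomial $w_a$ disagrees with $\eta$ on at most $2|s|-2|s^a|$ of them, so
\[
\sum_{a=1}^\ell(2|s|-2|s^a|)>(\ell-1)(2|s|-2N-1).
\]
This rearranges to $\sum_a(2r(s^a)-1)<2r(s)-1$, and (ii) follows because $r(s^a)\le2r(s^a)-1$.
\end{proof}

From now on we use nodes as in Lemma~\ref{lem:nodes}. In particular, every array $\eta$ satisfies
\begin{equation}\label{eq:list}
|\mc L(\eta)|\le\sum_{w\in\mc L(\eta)}r(s(w,\eta))=O(N).
\end{equation}

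Let $\mc S$ be the family of subsets of $\{0,\dots,N\}$ obtained by prescribing the value of one of the last $\lceil\log(N+1)\rceil$ binary digits. So $|\mc S|=O(\log N)$, and for all distinct $i,i'\in\{0,\dots,N\}$, some $S\in\mc S$ contains $i'$ but not $i$. Let $\mc J=[d]\times\mc S$. The next lemma says that arrays can ``read the bits'' of only a few elements of $\Sigma$.

\begin{lemma}\label{lem:bits}
Let $(\eta^J)_{J\in\mc J}$ be arrays and let $A\subseteq\Sigma$. Suppose that for all $t\in A$ and all $J=(c,S)\in\mc J$, the array $\eta^J$ reaches $t+e_c$ if and only if $t_c\notin S$. Then $|A|=O(N(\log N)^{d+1})$.
\end{lemma}

\begin{proof}
A \emph{certificate} is a pair $\kappa=(J,w)$ with $J\in\mc J$ and $w\in\mc L(\eta^J)$. Write $s(\kappa)=s(w,\eta^J)$. By \eqref{eq:list}, there are $O(N\log N)$ certificates.

For each $t\in A$ and each $J=(c,S)$ with $t_c\notin S$, assign to $t$ a certificate $\kappa=(J,w)$ with $s(\kappa)\ge t+e_c$. Let $a(t)$ be the coordinatewise minimum of the vectors $s(\kappa)-e_c$ arising in this way, so $a(t)\ge t$.

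The map $t\mapsto a(t)$ is injective on $A$. Indeed, suppose that $a(t)=a(t')$ with $t\ne t'$, and choose $J=(c,S)$ with $t_c\notin S$ and $t'_c\in S$. The certificate assigned to $t$ for this $J$ satisfies $s(\kappa)\ge a(t')+e_c\ge t'+e_c$. So $\eta^J$ reaches $t'+e_c$, a contradiction.

Among the certificates assigned to $t$, choose one minimising $r(s(\kappa))$, and call it the \emph{leader} of $t$. Fix a certificate $\kappa^*$, let $A^*$ be the set of $t\in A$ with leader $\kappa^*$, and let $\rho=r(s(\kappa^*))\ge1$. If $\kappa$ is assigned to some $t\in A^*$, then $r(s(\kappa))\ge\rho$, so there is an integer vector $s'(\kappa)$ with $t\le s'(\kappa)\le s(\kappa)$ and $r(s'(\kappa))=\rho$. Note that
\[
s'(\kappa)\le t+(\rho,\dots,\rho)\le s(\kappa^*)+(\rho,\dots,\rho),
\]
and the value of $r$ at the right-hand side is $(d+1)\rho$. By Lemma~\ref{lem:nodes}(ii), for each $J$ there are at most $2(d+1)$ such certificates $\kappa=(J,w)$.

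Thus only $O(\log N)$ certificates are assigned to elements of $A^*$, and each coordinate of $a(t)$ takes $O(\log N)$ values as $t$ ranges over $A^*$. It follows that $|A^*|=O((\log N)^d)$. Summing over $\kappa^*$ completes the proof.
\end{proof}

\section{A point of large depth}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $G$ be a graph with $m$ edges and depth $D$, on a set $P$ of $n$ points in general position. Write $L=\log(n^2/m)>1$. Some vertex $u$ has at least $2^{1-d}m/n$ neighbours in one of the $2^d$ orthants at $u$. A point of this orthant very close to $u$ lies in all the corresponding boxes, so
\begin{equation}\label{eq:star}
D\ge2^{1-d}m/n .
\end{equation}
It remains to prove that $D=\Omega(m^2/(n^2L^\gamma))$.

After reflecting some coordinates, at least $m_1=2^{1-d}m$ edges join points $u\prec v$, and we discard the others. Applying an increasing bijection to each axis does not change the depth. So we may assume that in each coordinate the points take the values $(i-\theta)/n$, for $i\in[n]$, where $\theta\in(0,1)$ is irrational.

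Let $\ell=\lceil\log(2dn^2/m_1)\rceil=O(L)$. At most $dn^22^{-\ell}\le m_1/2$ pairs of points share their first $\ell$ binary digits in some coordinate. We discard these edges too, leaving $m_2\ge m_1/2$ edges.

For an edge $uv$, let $t_c\in\{0,\dots,\ell-1\}$ be the number of initial binary digits that $u_c$ and $v_c$ have in common. The \emph{cell} of $uv$ is the dyadic box $Q$ with side lengths $2^{-t_1},\dots,2^{-t_d}$ that contains $u$ and $v$. If $u\prec v$ and $o_Q$ is the centre of $Q$, then $u\prec o_Q\prec v$. So the edges with cell $Q$ form a bipartite graph $G_Q$, whose \emph{lower side} consists of points $u\prec o_Q$ and whose \emph{upper side} consists of points $v\succ o_Q$. Write $\deg_Q$ for degrees in $G_Q$.

Let $T\ge1$ be an integer. On each side of each $G_Q$, mark $T$ vertices of largest degree (or all the vertices, if there are fewer than $T$). We count separately the edges with both ends marked in their cell, and the remaining edges.

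\begin{claim}\label{cl:marked}
At most $2Tn\ell^{d-1}$ edges have both ends marked.
\end{claim}

\begin{claimproof}
Fix $t_1,\dots,t_{d-1}$, and fix dyadic intervals of lengths $2^{-t_1},\dots,2^{-t_{d-1}}$ for the first $d-1$ coordinates. Let $P'$ be the set of points of $P$ whose first $d-1$ coordinates lie in these intervals, ordered by the last coordinate.

Consider a cell $Q$ with these first $d-1$ sides. Suppose that $a$ points of $P'\cap Q$ lie below $o_Q$ in the last coordinate, and $b$ lie above it. Then $G_Q$ has at most $\min(T,a)\min(T,b)$ edges with both ends marked. This is also the number of pairs formed by one of the last $\min(T,a)$ points below $o_Q$ and one of the first $\min(T,b)$ points above $o_Q$. The two points of such a pair are fewer than $2T$ places apart in $P'$, and they determine $Q$. So these cells contribute at most $2T|P'|$ edges in total.

For each of the $\ell^{d-1}$ choices of $t_1,\dots,t_{d-1}$, the sets $P'$ partition $P$. The claim follows.
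\end{claimproof}

\begin{claim}\label{cl:unmarked}
At most $2^dn\ell^{\lfloor d/2\rfloor}D/T$ edges have an unmarked end.
\end{claim}

\begin{claimproof}
An unmarked vertex of $G_Q$ has degree at most that of each of the $T$ marked vertices on its side. So the number of edges in question is at most $Y/T$, where
\[
Y=\sum_Q\sum_{\{u,u'\}}\min\big(\deg_Q(u),\deg_Q(u')\big),
\]
and the inner sum is over pairs of distinct vertices on the same side of $G_Q$.

A \emph{test} is a triple $(u,I,\tau)$, where $u\in P$, the set $I\subseteq[d]$ has size $\lfloor d/2\rfloor$, and $\tau\in\{0,\dots,\ell-1\}^I$. Its \emph{location} is the point $z$ defined as follows. For $c\notin I$, let $z_c=u_c$. For $c\in I$, let $z_c$ be the midpoint of the dyadic interval of length $2^{-\tau_c}$ containing $u_c$. A test is \emph{incident} to an edge if its location lies in the box of the edge. There are at most $2^dn\ell^{\lfloor d/2\rfloor}D$ incidences.

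Now consider a pair on the lower side of $G_Q$, where $Q$ has side lengths $2^{-t_1},\dots,2^{-t_d}$. We can name its points $u,u'$ and choose $I$ of size $\lfloor d/2\rfloor$ in such a way that $u'_c<u_c$ for all $c\notin I$. The location $z$ of the test $(u,I,(t_c)_{c\in I})$ agrees with $o_Q$ on $I$, and satisfies $u'_c<z_c<(o_Q)_c$ for $c\notin I$. So this test is incident to all $\deg_Q(u')$ edges of $G_Q$ at $u'$. Pairs on the upper side are handled in the same way, with the inequalities reversed.

No incidence is obtained twice. Indeed, the edge determines $Q$, the test determines $u$, and $u'$ is the end of the edge on the same side as $u$. Hence $Y$ is at most the number of incidences, as desired.
\end{claimproof}

If $m_2<4n\ell^{d-1}$, then $m^2/(n^2L^\gamma)=O(m/n)$, and we are done by \eqref{eq:star}. Otherwise, take $T=\lfloor m_2/(4n\ell^{d-1})\rfloor\ge1$. Claims~\ref{cl:marked} and~\ref{cl:unmarked} give $m_2/2\le2^dn\ell^{\lfloor d/2\rfloor}D/T$, so
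\[
D=\Omega\left(\frac{m_2^2}{n^2\ell^{d-1+\lfloor d/2\rfloor}}\right)=\Omega\left(\frac{m^2}{n^2L^\gamma}\right).\qedhere
\]
\end{proof}

\section{From digit systems to point sets}\label{sec:geometry}

In this section, we reduce the construction of graphs of small depth to a problem in linear algebra.

\begin{definition}\label{def:system}
A \emph{digit system} over $\F=\F_p$ consists of the following data:
\begin{itemize}
\item a finite-dimensional $\F$-vector space $V$, whose dimension is called the \emph{dimension} of the system;
\item for each $c\in[d]$, a sequence of linear functionals $\phi_{c,1},\dots,\phi_{c,k_c}$ spanning the dual of $V$, called the \emph{digits} in coordinate $c$;
\item a nonempty set $\mc T\subseteq[k_1]\times\dots\times[k_d]$ of \emph{types}, and a vector $g_\tau\in V$ for each $\tau\in\mc T$.
\end{itemize}
We require that, for each $\tau\in\mc T$,
\[
\{x\in V:\phi_{c,j}(x)=0\text{ for all }c\text{ and all }j<\tau_c\}=\F g_\tau,
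\]
and that the \emph{leading coefficients} $\phi_{c,\tau_c}(g_\tau)$, for $c\in[d]$, are nonzero. The system is \emph{normalised} if all leading coefficients equal $1$.
\end{definition}

\begin{definition}\label{def:rigid}
A \emph{word} $z$ specifies a value $z_{c,j}\in\F$ for each digit. A vector $x\in V$ \emph{fits} $z$ at a type $\tau$ if $\phi_{c,j}(x)=z_{c,j}$ for all $c$ and all $j<\tau_c$. If such vectors exist, they form a line parallel to $g_\tau$. A vector on this line \emph{matches} in coordinate $c$ if moreover $\phi_{c,\tau_c}(x)=z_{c,\tau_c}$.

We say that $z$ \emph{splits} $\tau$ if some vector fits $z$ at $\tau$, but no such vector matches both in a coordinate from $C^+$ and in a coordinate from $C^-$. The system is \emph{$M$-rigid} if
\begin{enumerate}[(R1)]
\item every word splits at most $M$ types, and
\item for each $C\in\{C^+,C^-\}$, at most $M$ types have any given restriction to $C$.
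\end{enumerate}
\end{definition}

Property (R2) is needed only for the induction in Section~\ref{sec:construction}.

\begin{lemma}\label{lem:geometry}
Let $p\ge5$, and suppose there is a normalised $M$-rigid digit system over $\F_p$ with underlying space $V$ and set of types $\mc T$. Then there is a clean graph on $|V|$ points in general position in $\R^d$, with at least $4^{-d-1}p|\mc T||V|$ edges and closed depth at most $p^2M+p|\mc T|$.
\end{lemma}

\begin{proof}
Let $\sigma_c=1$ for $c\in C^+$ and $\sigma_c=-1$ for $c\in C^-$. Choose independent uniformly random $\omega_{c,j}\in\F_p$, and let $D_{c,j}(x)\in\{0,\dots,p-1\}$ be the residue of $\sigma_c\phi_{c,j}(x)+\omega_{c,j}$. For each $x\in V$, choose a point $\hat x\in(0,1)^d$ such that the base-$p$ expansion of $\hat x_c$ begins with $D_{c,1}(x),\dots,D_{c,k_c}(x)$, for every $c$. We use the freedom in the later digits to ensure general position.

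For $\tau\in\mc T$, $x\in V$ and $\delta\in[p-1]$, let $y=x+\delta g_\tau$. Put an edge \emph{of type $\tau$} between $\hat x$ and $\hat y$ if
\begin{equation}\label{eq:edge}
D_{c,\tau_c}(x)<D_{c,\tau_c}(y)\qquad\text{for all }c\in[d].
\end{equation}
In this case $\hat x\prec\hat y$, and $\tau_c$ is the first position at which $\hat x_c$ and $\hat y_c$ differ. So different triples $(\tau,x,\delta)$ give different edges.

Since the system is normalised, $D_{c,\tau_c}(y)\equiv D_{c,\tau_c}(x)+\sigma_c\delta\pmod p$. Thus the $c$-th inequality in \eqref{eq:edge} holds with probability $1-\delta/p$ if $c\in C^+$, and with probability $\delta/p$ if $c\in C^-$. These $d$ events are independent, and there are at least $p/4$ integers $\delta\in[p/4,3p/4]$. So the expected number of edges is at least $4^{-d-1}p|\mc T||V|$. Fix an outcome with at least this many edges.

\begin{claim}\label{cl:between}
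Let $\hat x\hat y$ be an edge of type $\tau$ as in \eqref{eq:edge}, and let $w\in x+\F g_\tau$. Suppose that $D_{c,\tau_c}(x)\le D_{c,\tau_c}(w)\le D_{c,\tau_c}(y)$ for at least one $c\in C^+$ and at least one $c\in C^-$. Then $w\in\{x,y\}$.
\end{claim}

\begin{claimproof}
Suppose that $w=x+\delta'g_\tau$ with $\delta'\in[p-1]$. In the coordinate from $C^+$, the digits of $w$ and $y$ exceed that of $x$ by $\delta'$ and $\delta$ respectively, so $\delta'\le\delta$. In the coordinate from $C^-$, they exceed it by $p-\delta'$ and $p-\delta$, so $\delta'\ge\delta$. Hence $w=y$.
\end{claimproof}

If a point lies in the closed box of an edge $\hat x\hat y$ of type $\tau$, then in each coordinate $c$ its first $\tau_c-1$ digits are those of $\hat x$, and its next digit lies between $D_{c,\tau_c}(x)$ and $D_{c,\tau_c}(y)$. (We use expansions that do not end in an infinite run of the digit $p-1$.) Together with Claim~\ref{cl:between}, this shows that the graph is clean.

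Finally, consider any point $\zeta\in(0,1)^d$. Let $z$ be the word such that the $j$-th digit of $\zeta_c$ is congruent to $\sigma_cz_{c,j}+\omega_{c,j}$ modulo $p$. If $\zeta$ lies in the closed box of an edge $\hat x\hat y$ of type $\tau$, then $x$ and $y$ both lie on the line of vectors that fit $z$ at $\tau$. So each type contributes at most $p^2$ such edges.

If this line exists but $z$ does not split $\tau$, then some $w$ on the line matches in a coordinate from $C^+$ and in a coordinate from $C^-$. By Claim~\ref{cl:between}, every such edge of type $\tau$ is incident to $\hat w$, so there are fewer than $p$ of them. By (R1), the total is at most $p^2M+p|\mc T|$.
\end{proof}

\section{Constructing rigid digit systems}\label{sec:construction}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:rigid}
For every $\eps\in(0,1)$ there is an integer $p_0\ge5$ such that the following holds. For every prime $p\ge p_0$ and every real $K\ge1$, there is a normalised $K^{h+\eps}$-rigid digit system over $\F_p$, which has dimension at most $K$ and has $\Omega(K^{d-1-\eps})$ types.
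\end{lemma}

We prove it by iterating one operation. Recall the notation of Section~\ref{sec:prelims}.

\begin{lemma}\label{lem:step}
Let $N$, $p$ and the nodes be as in Lemma~\ref{lem:nodes}. Let $\Gamma'$ be an $M'$-rigid digit system over $\F_p$, with set of types $\mc T'$. Then there is a digit system $\Gamma$, whose types are indexed by $\Sigma\times\mc T'$, with the following properties.
\begin{enumerate}[(a)]
\item The dimension of $\Gamma$ is $(2N+1)(1+|\mc J|)$ times the dimension of $\Gamma'$.
\item The $c$-th leading coefficient of $(t,\tau)\in\Sigma\times\mc T'$ is $b_t(\alpha_{c,t_c})$ times the $c$-th leading coefficient of $\tau$.
\item $\Gamma$ is $(M_NM')$-rigid, where $M_N=O(N^h(\log N)^{d+1})$ depends only on $d$ and $N$.
\end{enumerate}
\end{lemma}

Before proving Lemma~\ref{lem:step}, we show how it implies Lemma~\ref{lem:rigid}. To normalise the system, we keep only the sequences in $\Sigma^k$ with a fixed composition. This is a standard device, used for example by Salem and Spencer~\cite{Salem}.

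\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Let $a=(2N+1)(1+|\mc J|)$, so $N\le a=O(N\log N)$. Since $|\Sigma|=\Omega(N^{d-1})$, we can fix $N$, depending only on $d$ and $\eps$, such that
\[
|\Sigma|\ge2a^{d-1-\eps}\qquad\text{and}\qquad M_N\le a^{h+\eps}.
\]
Let $p_0$ be large enough for Lemma~\ref{lem:nodes} to apply, and let $k\ge0$ be maximal such that $a^k\le K$.

Start with the $1$-rigid system that has $V=\F$, the identity as its only digit in each coordinate, and a single type $\tau$ with $g_\tau=1$. Apply Lemma~\ref{lem:step} $k$ times, always with the same nodes. The result is a $K^{h+\eps}$-rigid system of dimension $a^k\le K$, with types indexed by $\Sigma^k$.

By (b), the leading coefficients of $(t^1,\dots,t^k)\in\Sigma^k$ depend only on the multiset $\{t^1,\dots,t^k\}$. There are at most $(k+1)^{|\Sigma|}$ such multisets. Keep only the types with the most popular multiset. Their number is at least
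\[
\frac{|\Sigma|^k}{(k+1)^{|\Sigma|}}\ge\frac{2^k}{(k+1)^{|\Sigma|}}\,a^{k(d-1-\eps)}=\Omega(K^{d-1-\eps}).
\]
These types all have the same leading coefficients. So we can normalise the system by multiplying all digits in each coordinate by a nonzero constant. Neither discarding types nor rescaling digits affects rigidity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $U$ for the underlying space of $\Gamma'$, write $\phi'_{c,1},\dots,\phi'_{c,k'_c}$ for its digits in coordinate $c$, and write $g'_\tau$ for the vector of a type $\tau\in\mc T'$. Fix a basis of $U^2$. Let $V$ be the space of tuples
\[
X=\big(x,(y_J)_{J\in\mc J}\big),\qquad\text{where }x,y_J\in W(U).
\]
This gives (a). We call $x$ the \emph{main component} of $X$.

The digits in coordinate $c$ are listed in \emph{levels} $i=0,1,\dots,N$. Level $i$ consists of the following three groups, in this order.
\begin{enumerate}[(I)]
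\item For each $S\in\mc S$, the coordinates of $(y_{(c,S)}+1_S(i)x)[c,i]$ in our basis of $U^2$. Here $1_S$ is the indicator function of $S$.
\item For $j=1,\dots,k'_c$ in turn, the two digits $\phi'_{c,j}(x(\alpha_{c,i}))$ and $\phi'_{c,j}(x(\beta_{c,i}))$. We call these \emph{the pair at position $(i,j)$}, and we order positions lexicographically.
\item For each $J=(c',S)\in\mc J$ with $c'\ne c$, the coordinates of $y_J[c,i]$ in our basis of $U^2$.
\end{enumerate}
Since the $\phi'_{c,j}$ span the dual of $U$, group (II) determines $x[c,i]$. So level $i$ determines $x[c,i]$ and all the $y_J[c,i]$. A polynomial in $W(U)$ is determined by its values at $2N+2$ nodes, so the digits in each coordinate span the dual of $V$.

For $t\in\Sigma$ and $\tau\in\mc T'$, the $c$-th entry of the type $(t,\tau)$ is defined to be the index of the first digit of the pair at position $(t_c,\tau_c)$ in coordinate $c$. Say that a digit in coordinate $c$ \emph{precedes $t$} if it comes before group (II) of level $t_c$. For $u\in U$, define
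\[
\iota_t(u)=\Big(b_tu,\ \big(-1_S(t_c)\,b_tu\big)_{(c,S)\in\mc J}\Big)\in V .
\]

\begin{claim}\label{cl:kernel}
All digits preceding $t$ vanish on $X$ if and only if $X=\iota_t(u)$ for some $u\in U$.
\end{claim}

\begin{claimproof}
The levels $i<t_c$ vanish, for all $c$, if and only if $x=b_tu$ and $y_J=b_tu_J$ for some $u,u_J\in U$. Given this, group (I) of level $t_c$ vanishes if and only if $u_{(c,S)}+1_S(t_c)u=0$ for all $S$, because $b_t[c,t_c]\ne0$.
\end{claimproof}

On the vector $\iota_t(u)$, the pair at position $(t_c,j)$ in coordinate $c$ takes the value
\begin{equation}\label{eq:pair}
\phi'_{c,j}(u)\cdot b_t[c,t_c]\in\F^2 .
\end{equation}
It follows that $\Gamma$ is a digit system with $g_{(t,\tau)}=\iota_t(g'_\tau)$, and that (b) holds.

For $C\in\{C^+,C^-\}$, the restriction of the type $(t,\tau)$ to $C$ determines the restrictions of both $t$ and $\tau$ to $C$. There are at most $h+1$ coordinates outside $C$, and $|t|=N$. So at most $(N+1)^hM'$ types have a given restriction to $C$, which proves (R2).

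It remains to prove (R1), so fix a word $z$. Call $t\in\Sigma$ \emph{live} if some $X\in V$ agrees with $z$ on all digits preceding $t$. If $z$ splits $(t,\tau)$, then $t$ is live.

\begin{claim}\label{cl:inner}
For each live $t$, there are at most $M'$ types $\tau\in\mc T'$ such that $z$ splits $(t,\tau)$.
\end{claim}

\begin{claimproof}
By Claim~\ref{cl:kernel}, the vectors agreeing with $z$ on all digits preceding $t$ are $X^0+\iota_t(u)$, for some fixed $X^0$ and arbitrary $u\in U$. By \eqref{eq:pair}, there is a word $z'$ for $\Gamma'$ with the following property: $X^0+\iota_t(u)$ agrees with $z$ on the first digit of the pair at position $(t_c,j)$ in coordinate $c$ if and only if $\phi'_{c,j}(u)=z'_{c,j}$.

Suppose that $z$ splits $(t,\tau)$. The vectors that fit $z$ at $(t,\tau)$ are $X^0+\iota_t(u)$, where $u$ ranges over a line $\Lambda\subseteq U$. Every $u\in\Lambda$ fits $z'$ at $\tau$, so $\Lambda$ is the line of all vectors that do so. Moreover, $u\in\Lambda$ matches in coordinate $c$ if and only if $X^0+\iota_t(u)$ does. Hence $z'$ splits $\tau$, and the claim follows from (R1) for $\Gamma'$.
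\end{claimproof}

We now extract some arrays from $z$. Let $\xi_{c,i}\in U^2$ be the value of $x[c,i]$ that $z$ prescribes through group (II) of level $i$ in coordinate $c$. If this part of $z$ is not consistent with any value, let $\xi_{c,i}=0$. For $J=(c,S)\in\mc J$, define an array $\eta^J$ as follows.
\begin{itemize}
\item Let $\eta^J_{c,i}+1_S(i)\xi_{c,i}$ be the value that $z$ prescribes for $(y_J+1_S(i)x)[c,i]$ in group (I).
\item For $c'\ne c$, let $\eta^J_{c',i}$ be the value that $z$ prescribes for $y_J[c',i]$ in group (III).
\end{itemize}
Let $A_1$ be the set of live $t$ such that $\xi$ reaches none of $t+e_1,\dots,t+e_d$.

\begin{claim}\label{cl:A1}
We have $|A_1|=O(N(\log N)^{d+1})$.
\end{claim}

\begin{claimproof}
We check the hypothesis of Lemma~\ref{lem:bits}. Let $t\in A_1$ and $J=(c,S)\in\mc J$, and let $X$ agree with $z$ on all digits preceding $t$. Then $s(x,\xi)\ge t$ and $s(y_J,\eta^J)\ge t$. Since group (I) of level $t_c$ precedes $t$, we also have
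\[
(y_J+1_S(t_c)x)[c,t_c]=\eta^J_{c,t_c}+1_S(t_c)\xi_{c,t_c}.
\]
If $t_c\notin S$, then $s(y_J,\eta^J)\ge t+e_c$, so $\eta^J$ reaches $t+e_c$.

If $t_c\in S$, then $s(y_J+x,\eta^J+\xi)\ge t+e_c$. If some $w$ satisfied $s(w,\eta^J)\ge t+e_c$, we would get $s(y_J+x-w,\xi)\ge t+e_c$, contradicting $t\in A_1$. So $\eta^J$ does not reach $t+e_c$.
\end{claimproof}

For $w\in\mc L(\xi)$ and $c\in[d]$, compare $z$ with the group (II) digits in coordinate $c$ of a vector with main component $w$. Let $\pi_c(w)$ be the first position at which the two pairs differ, and let $\delta_c(w)\in\F^2\setminus\{0\}$ be their difference. If there is no such position, let $\pi_c(w)=\infty$.

Let $A_2$ be the set of $t\in\Sigma$ such that, for some $w\in\mc L(\xi)$ and some $c$, the position $\pi_c(w)$ is on level $t_c$, and $\delta_c(w)$ is a multiple of $b_t[c,t_c]$. By Lemma~\ref{lem:nodes}(i), each choice of $w$ and $c$ accounts for at most one $t$. So \eqref{eq:list} gives
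\begin{equation}\label{eq:A2}
|A_2|=O(N).
\end{equation}

\begin{claim}\label{cl:rest}
Suppose that $z$ splits $(t,\tau)$, where $t\notin A_1\cup A_2$. Then there are $w\in\mc L(\xi)$ and $C\in\{C^+,C^-\}$ such that $t\le s(w,\xi)$, and $(t_c,\tau_c)=\pi_c(w)$ for all $c\in C$.
\end{claim}

\begin{claimproof}
Let $X$ fit $z$ at $(t,\tau)$, and let $x$ be its main component. Since $t$ is live and $t\notin A_1$, there is $w\in\mc L(\xi)$ with $s(w,\xi)\ge t$. Also $s(x,\xi)\ge t$, so $x-w=b_tu$ for some $u\in U$.

In coordinate $c$, the vector $X$ agrees with $z$ at all positions before $(t_c,\tau_c)$. So the pairs of $z$ and $w$ agree on all levels $i<t_c$. At a position $(t_c,j)$ with $j<\tau_c$, they differ by $\phi'_{c,j}(u)\cdot b_t[c,t_c]$. If any of these differences were nonzero, the first nonzero one in its coordinate would show that $t\in A_2$. Therefore $\pi_c(w)\ge(t_c,\tau_c)$ for all $c$, and $\phi'_{c,j}(u)=0$ for all $c$ and all $j<\tau_c$.

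The latter fact means that $u$ is a multiple of $g'_\tau$. So $X-\iota_t(u)$ also fits $z$ at $(t,\tau)$, and its main component is $w$. This vector matches in every coordinate $c$ with $\pi_c(w)>(t_c,\tau_c)$. Since $z$ splits $(t,\tau)$, one of $C^+$ and $C^-$ contains no such coordinate.
\end{claimproof}

Fix $w$ and $C$ as in Claim~\ref{cl:rest}, and let $\rho_w=r(s(w,\xi))\ge1$. These determine the restrictions of $t$ and $\tau$ to $C$. By (R2) for $\Gamma'$, there are at most $M'$ choices for $\tau$. The vector $s(w,\xi)-t$ has nonnegative entries summing to $\rho_w$, and at most $h+1$ of these entries lie outside $C$. So there are at most $(\rho_w+1)^h$ choices for $t$. Since $h\ge1$, \eqref{eq:list} gives
\[
\sum_{w\in\mc L(\xi)}(\rho_w+1)^h\le\Big(\sum_{w\in\mc L(\xi)}2\rho_w\Big)^h=O(N^h).
\]
Combining this with Claims~\ref{cl:inner} and~\ref{cl:A1} and with \eqref{eq:A2}, the number of types split by $z$ is at most
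\[
(|A_1|+|A_2|)M'+O(N^h)M'=O\big(N^h(\log N)^{d+1}\big)M'.
\]
This proves (R1), and hence (c).
\end{proof}

\section{Completing the proofs}\label{sec:finish}

First we combine the results of the last two sections.

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $\eps'=\eps/4$, and let $K=B\Delta^{1/(\gamma-3\eps')}$, where $B\ge1$ is a sufficiently large constant. Let $p_0$ be given by Lemma~\ref{lem:rigid} for $\eps'$. By Bertrand's postulate, there is a prime $p$ with
\[
p_0K^{\lfloor d/2\rfloor-2\eps'}\le p\le2p_0K^{\lfloor d/2\rfloor-2\eps'}.
\]
Lemma~\ref{lem:rigid} provides a normalised $M$-rigid system of dimension at most $K$, with $M=K^{h+\eps'}$. After discarding some types, we may assume that $|\mc T|=\Theta(K^{d-1-\eps'})$. Recalling that $\gamma=(d-1)+\lfloor d/2\rfloor=h+2\lfloor d/2\rfloor$, we have
\[
p|\mc T|=\Theta(K^{\gamma-3\eps'})\qquad\text{and}\qquad p^2M=O(K^{\gamma-3\eps'}),
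\]
with implicit constants independent of $B$. So, if $B$ is large enough, Lemma~\ref{lem:geometry} gives a clean graph on $n_0\le p^K$ points, with at least $\Delta n_0$ edges and closed depth $O(\Delta)$. Finally, $\log n_0=O(K\log(2K))=O(\Delta^{1/(\gamma-\eps)})$.
\end{proof}

Next we obtain examples for all $n$ and $m$.

\begin{lemma}\label{lem:all}
For every $\eps\in(0,1)$ there is $L_0\ge4$ such that the following holds. Suppose that $m\ge n$ and $L:=\log(n^2/m)\ge L_0$. Then there is a graph with $m$ edges on a set $P$ of $n$ points in general position, which is a subgraph of the box-Delaunay graph of $P$ and has depth
\[
O\left(\frac mn+\frac{m^2}{n^2L^{\gamma-\eps}}\right).
\]
\end{lemma}

\begin{proof}
Let $\Delta=\min(m/n,\,c_1L^{\gamma-\eps})$. We choose the constant $c_1>0$ small enough that the graph from Lemma~\ref{lem:sparse} has $n_0\le2^{L/2}$ vertices, and $L_0$ large enough that $\Delta\ge1$. Let $a=\lceil2m/(n\Delta)\rceil\le3m/(n\Delta)$. Then
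\[
an_0\le3(m/n)2^{L/2}=3n2^{-L/2}\le n .
\]

Replace each vertex $u$ of the graph from Lemma~\ref{lem:sparse} with $a$ points on a very short segment through $u$, in the direction $(1,-1,\dots,-1)$. Replace each edge with a complete bipartite graph. The new points are in general position, and each new box lies in a small neighbourhood of the corresponding old closed box.

Compact sets with empty intersection have neighbourhoods with empty intersection. So, if the segments are short enough, the new graph has depth $O(a^2\Delta)$. Also, the old graph is clean, and no two points on the same segment are related by $\prec$. So the open boxes of the new graph contain none of its vertices.

Take $\lfloor n/(an_0)\rfloor\ge n/(2an_0)$ translates of the new graph, placed far apart along the direction $(1,\dots,1)$. Add isolated vertices further along this direction, so that there are $n$ points in total. The number of edges is at least
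\[
\frac n{2an_0}\cdot a^2\Delta n_0=\frac{na\Delta}2\ge m,
\]
and we delete any surplus. The depth is $O(a^2\Delta)=O(m^2/(n^2\Delta))$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
If $\log(n^2/m)\ge L_0$, apply Lemma~\ref{lem:all}. Otherwise $m=\Omega(n^2)$, and the trivial bound $f_d(n,m)\le m$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slim}]
For (a), we build $Z$ greedily, each time adding a point that lies in as many unpierced boxes as possible. Suppose that $m$ boxes are still unpierced, where $n^2/2^{j+1}<m\le n^2/2^j$ for some $j\ge1$. By Theorem~\ref{thm:main}, the next point pierces $\Omega(n^24^{-j}j^{-\gamma})$ of them. (If $m<n$, this is trivial.) So this range of $m$ lasts for $O(2^jj^\gamma)$ steps.

Summing over $j$, there is a constant $B\ge1$ such that, for every $j\ge1$, at most $n^2/2^j$ boxes are unpierced after $B2^jj^\gamma$ steps. Take the largest $j\ge 1$ with $B2^jj^\gamma\le k$. (If there is none, then $k=O(1)$ and there is nothing to prove.) Then $j\le\log k$, and maximality gives $2^{-j}=O((\log k)^\gamma/k)$.

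For (b), let $\theta>0$ be a sufficiently small constant, suppose that $k\le\theta n$, and let
\[
m=\big\lceil\theta n^2(\log k)^{\gamma-\eps}/k\big\rceil .
\]
Then $n\le m\le2\theta n^2(\log k)^{\gamma-\eps}/k$. If $\theta$ is small enough, we also have $L=\log(n^2/m)\ge\max(L_0,\tfrac12\log k)$. The graph from Lemma~\ref{lem:all} then has depth
\[
O\left(m\left(\frac1n+\frac m{n^2L^{\gamma-\eps}}\right)\right)=O(\theta m/k),
\]
which is at most $m/(2k)$ for small $\theta$. So any set $Z$ of at most $k$ points misses the boxes of at least $m/2$ edges. These boxes contain no point of $P$ either, which proves (b) with $c=\theta/2$.
\end{proof}

\end{document}
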